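# Boundary of Chaos in a Non-Autonomous Oscillator with a Controlled Phase and Frequency of External Forcing

Claude

*Autonomous unpublished manuscript*

A damped linear oscillator is studied analytically in the case where the phase or the frequency of the driving force depends linearly on the coordinate. For phase control, the boundary of chaos on the frequency–amplitude plane is found asymptotically exactly for every positive damping. At all frequencies below the boundary, the stroboscopic map has positive entropy and a horseshoe. At all frequencies above it, one periodic oscillation attracts every solution. The boundary frequency is proportional to the amplitude below critical damping, and to its square root at and above critical damping. For frequency control, the mean kinetic energy of every solution is proved to tend to zero, so the oscillatory regimes reported for that model cannot be permanent.

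Keywords: non-autonomous oscillator, controlled phase, Prandtl–Tomlinson model, averaging, topological entropy

## Introduction

A periodic force is often adjusted by the very system on which it acts. Phase-locked loops work in this way, and so do mechanisms of physiological regulation. Krylosova, Seleznev and Stankevich [1], continuing [2], proposed a minimal model of such feedback: a linear oscillator whose forcing has a phase or frequency depending on the coordinate. In both versions they found period doublings and chaos numerically, and they charted these regimes on several parameter planes. The numerical study was later extended to self-oscillating systems [3].

The charts leave two questions open. Does chaos persist for all time in the equations themselves? Where does the region of chaos end as the amplitude and frequency grow? We answer both for phase control, with no smallness assumption on the damping. For frequency control we show that oscillations of non-vanishing mean intensity are impossible.

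Section 2 introduces the models and discusses related work. Section 3 establishes the boundary of chaos for phase control. Section 4 treats frequency control.

## 2. Object of study: the controlled oscillators and a particle dragged over a periodic potential

The models of [1] are

$$\ddot x+2\alpha\dot x+x=A\sin(pt+kx),\tag{1}$$

$$\ddot x+2\alpha\dot x+x=A\sin\big((p_0+kx)t\big),\tag{2}$$

where $\alpha,p,p_0>0$ and $Ak\ne0$.

In (1) put $u=kx$. A time shift by half a period reverses the force, so only $\lambda=|Ak|$ matters, and we take $Ak>0$. Let $P$ be the stroboscopic map of the plane $(u,\dot u)$ over the period $2\pi/p$. Since the force is bounded, $P$ has an absorbing ellipse and a global attractor $\mathcal A$. The attractor consists of the initial data of solutions bounded on the whole time axis, which we call *bounded solutions*. They satisfy $|u|+|\dot u|\le C(\alpha)\lambda$. Let $h$ be the topological entropy of $P$ on $\mathcal A$. It equals the entropy on any absorbing ellipse.

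The total phase $\theta=pt+u$ obeys

$$\ddot\theta+2\alpha\dot\theta+\theta=pt+2\alpha p+\lambda\sin\theta .$$

This is the Prandtl–Tomlinson model of friction [4], in which a spring drags a particle at speed $p$ over a sinusoidal potential. For a scale $L>0$, to be chosen later, put

$$X=\frac\theta L,\quad w=\dot X,\quad f=\frac{pt+2\alpha p-\theta}{L},\quad c=\frac pL,\quad \rho=\frac\lambda L,\quad \kappa=\frac{\lambda}{L^2}.$$

Then

$$\dot f=c-w,\qquad \dot w=f-2\alpha w+\rho\sin\theta,\qquad \dot\theta=Lw.\tag{3}$$

Here $f$ is the spring force. The energy measured from the crests $\theta\in2\pi\mathbb Z$ is $\eta=w^2/2-2\kappa\sin^2(\theta/2)$. With $H=f^2/2+\eta$ we have

$$\dot\eta=w(f-2\alpha w),\qquad \dot H=cf-2\alpha w^2.\tag{4}$$

Chaos in the friction model was observed numerically in [5]. The velocity dependence of friction was studied in [6, 7], and a rigorous dry-friction limit without inertia is given in [8]. A recent computer-assisted proof of horseshoes [9] concerns the ordinary driven pendulum. We know of no earlier proof of chaos, or of its boundary, for (1).

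Several ideas used below are classical:

- A grazing orbit gives the critical speed of a block whose static friction exceeds its kinetic friction [10, 11].
- Averaging over pendulum rotations gives the force at which a running particle is trapped [12].
- Chaotic solutions can be built by Ważewski's method and shooting [13, 14], and by chaining transitions between slowly moving saddles [15].

Our aim is to obtain from these ideas two matching statements about the smooth equation (1): chaos on one side of a curve and global stability on the other.

## 3. Analysis of the dynamics of the system with a controlled phase

### The boundary

For $\eta\ge0$ put $w_\eta(\theta)=\sqrt{2\eta+4\kappa\sin^2(\theta/2)}$. With brackets denoting the mean over $\theta$, define

$$I=\langle w_\eta\rangle,\qquad \Omega=\langle 1/w_\eta\rangle^{-1},\qquad \text{so that } dI/d\eta=1/\Omega .$$

We regard $\Omega$ as a function of $I\ge I_0=4\sqrt\kappa/\pi$. It is continuous and increasing, smooth for $I>I_0$, and $\Omega(I_0)=0$. Moreover,

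$$\sqrt{2\eta}\le\Omega\le I,\qquad I-\sqrt{2\eta}\le\min(2\sqrt\kappa,\,4\kappa/I).$$

If $\kappa=0$, then $\Omega=I$. If $\kappa>0$, then $\Omega\asymp1/\log(1/\eta)$ and $I-I_0\asymp\eta\log(1/\eta)$ as $\eta\to0$. In that case $\Omega/(I-I_0)\to\infty$.

Forward motion above the crests will be described by

$$\dot I=f-2\alpha I,\quad \dot f=c-\Omega(I),\qquad\text{that is,}\qquad \ddot I+2\alpha\dot I+\Omega(I)=c.\tag{5}$$

Put $f_c=2\alpha I_0$. We call the solution starting from $I=I_0$, $f=F>f_c$ the *flight* launched with force $F$. It is unique and depends continuously on $F$, as one sees by taking $I$ as the independent variable near $I_0$.

*The case $\alpha<1$.* Let $\omega=\sqrt{1-\alpha^2}$, and let $\tau_*$ be the unique root in $(\pi/\omega,2\pi/\omega)$ of

$$e^{\alpha\tau}(\omega\cos\omega\tau-\alpha\sin\omega\tau)=\omega .$$

Define

$$\Lambda=-\omega^{-1}e^{\alpha\tau_*}\sin\omega\tau_*,\qquad c_*=1/\Lambda .\tag{6}$$

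For $\kappa=0$ and $c>0$, equation (5) is linear, and the flight launched with $F=\Lambda c$ first returns to $I=0$ at time $\tau_*$, tangentially. This arc and the segment $I=0$, $0\le f\le\Lambda c$ bound a forward invariant region containing the focus. Hence solutions starting from $I=0$ with $0\le F<\Lambda c$ never return to $I=0$, while those with $F>\Lambda c$ return transversally.

*The case $\alpha\ge1$.* Call $(c,\kappa)$ *returning* if some solution of (5) with $I(0)=a>I_0$, $\dot I(0)=0$ decreases to $I_0$ and reaches it with $\dot I<0$. Define

$$c_*=\sup\{c\ge0:\ (c,1)\text{ is returning}\}.\tag{7}$$

By scaling, the corresponding supremum for any $\kappa>0$ is $c_*\sqrt\kappa$. Lemma 1 below shows that $0<c_*\le4/\pi$.

**Theorem 1.** *Fix $\alpha>0$ and put*

$$p_c=c_*\lambda\quad(\alpha<1),\qquad\qquad p_c=c_*\sqrt\lambda\quad(\alpha\ge1).$$

*For every $\varepsilon\in(0,1)$ there are $\lambda_0,b>0$ such that the following holds for all $\lambda\ge\lambda_0$.*

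*(a) If $0<p\le(1-\varepsilon)p_c$, then $h\ge b(\log\lambda)/p_c$. An iterate of $P$ has a hyperbolic horseshoe, and (1) has infinitely many subharmonic solutions.*

*(b) If $p\ge(1+\varepsilon)p_c$, then $\mathcal A$ is one point. Equation (1) has a $2\pi/p$-periodic solution that attracts all solutions, uniformly on bounded sets.*

For the damping $\alpha=0.1$ used in [1], formula (6) gives $\Lambda\approx1.47$. The asymptotic boundary is then $|Ak|\approx1.47\,p$.

### The averaged motion

For $\alpha\ge1$ write $\gamma=\alpha+\sqrt{\alpha^2-1}$, so that $\gamma\ge1$ and $\gamma+1/\gamma=2\alpha$.

**Lemma 1.** *(i) If $\alpha\ge1$, then $0<c_*\le4/\pi$.*

*(ii) Let $0\le c<c_*$, with $\kappa=0$ if $\alpha<1$ and $\kappa=1$ if $\alpha\ge1$. There is $f_*>f_c$ such that every flight with $F$ near $f_*$ returns to $I_0$. Its duration $T(F)$, final force $g(F)<f_c$ and length $D(F)=\int_0^{T(F)}\Omega\,dt$ are continuous. There are $f_1<f_2$ arbitrarily close to $f_*$ with $D(f_1)<D(f_2)$. If $\alpha<1$, then $|g(f_*)|<f_*<1$.*

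*(iii) Let $\alpha\ge1$, $\kappa\ge0$ and $c>c_*\sqrt\kappa$. Consider solutions of (5) with $I>I_0$ on $(t_-,t_+)$ and $I(t_+)=I_0$, where $t_+<\infty$. No such solution has $t_-$ finite and $I(t_-)=I_0$. None has $t_-=-\infty$ and $f-\gamma I$ bounded below.*

*Proof.* Let $V$ be the convex potential with $V'=\Omega-c$. The energy $\dot I^2/2+V(I)$ decreases along nonconstant solutions. On a descending branch, $E=\dot I^2/2$ satisfies

$$-dE/dI=\Omega(I)-c-2\alpha\sqrt{2E}.\tag{8}$$

The right side decreases in both $E$ and $c$, which gives a comparison rule. Suppose a branch with $c'<c$ descends at least as fast as a branch with $c$ at some level. Then it descends strictly faster at all lower levels reached by the latter, including $I_0$.

(i) We have $\ddot I+2\alpha\dot I+I\ge c$, and the impulse response is nonnegative for $\alpha\ge1$. A solution starting at rest from $a$ therefore satisfies $I\ge\min(a,c)$. So a returning pair has $c\le I_0$. In particular, no $c>0$ is returning when $\kappa=0$.

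Now take $c=0$, $\kappa=1$. By (8), $E>0$ on $(I_0,a)$. Suppose $E(I_0)=0$. Then (8) gives $\sqrt{2E}\le2\alpha(I-I_0)$, and hence $dE/dI\le4\alpha^2(I-I_0)-\Omega<0$ just above $I_0$. This is impossible. So $E(I_0)>0$, and the inequality persists for small $c>0$.

(ii) For $\alpha<1$ take any $f_*\in(\Lambda c,1)$. The quantity $(f-2\alpha c)^2+(I-c)^2$ decreases and $g<0$. Hence $|g|+2\alpha c<F+2\alpha c$. Also

$$D'(F)=\omega^{-1}\int_0^{T}e^{-\alpha t}\sin\omega t\,dt>0 .$$

For $\alpha\ge1$, the comparison rule shows that $(c,1)$ is returning, say from the level $a$. Then $V(a)>V(I_0)$. At earlier times the energy of this solution exceeds $V(a)=\max_{[I_0,a]}V$. Followed backward, it therefore reaches $I_0$ with $\dot I>0$, so it is a flight. Flights with larger $F$ have bounded energy and surround it in the phase plane, so they also return transversally. Their length $D=F-g+cT\ge F-f_c$ is unbounded. Take an interval with $D(f_1)<D(f_2)$ and bisect it repeatedly, always keeping a half with this property. The intervals shrink to the required $f_*$.

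(iii) Suppose such a solution exists, and choose $c'\in(c_*\sqrt\kappa,c)$. We show that $(c',\kappa)$ is returning, which is a contradiction.

Just before $t_+$ we have $\dot I<0$, since $\dot I(t_+)=0$ would imply $\ddot I(t_+)=c>0$. If $\dot I$ vanishes earlier, apply the comparison rule from its last zero.

Otherwise $t_-=-\infty$ and $\dot I<0$ throughout. Then $I\to\infty$ as $t\to-\infty$. Indeed, a bounded branch would issue from the equilibrium, which minimizes the energy. The variable $\sigma=f-\gamma I$ satisfies

$$\dot\sigma=c-\gamma\sigma+(I-\Omega),\qquad \dot I=\sigma-I/\gamma .$$

Since $\sigma$ is bounded below in the past, the first equation gives $\sigma\ge c/\gamma$.

Choose $R>I_0$ with $\Omega(R)>c$ and $4\kappa/R<c-c'$. Consider the solution for $c'$ that starts at rest from $a>R$, and mark its variables with a hat. It descends to $R$ at some time $t_a$. Until then,

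$$\frac a\gamma e^{-\gamma t}\le\hat\sigma\le\frac a\gamma e^{-\gamma t}+\frac{c'+4\kappa/R}{\gamma},\qquad \hat I\ge ae^{-t/\gamma}+t\,\frac a\gamma e^{-\gamma t}.$$

As $a\to\infty$, the last inequality gives $t_a\to\infty$ and $ae^{-\gamma t_a}\le\gamma R/t_a\to0$. For large $a$ we thus have $\hat\sigma<c/\gamma\le\sigma$ at the level $R$. The solution for $c'$ descends faster there, and the comparison rule finishes the proof. ∎

**Lemma 2.** *Let $L_n\to\infty$, $c_n\to c\ge0$, $\kappa_n\to\kappa\ge0$, and take solutions of (3) with bounded $f_n(0),w_n(0)$. On compact time intervals, $f_n$, $\eta_n$ and $X_n-X_n(0)$ are uniformly Lipschitz. Any locally uniform limit $(f,\eta,X)$ satisfies $\dot f=c-\dot X$ and has two further properties.*

*(i) On each interval where $\eta>0$, we have $\dot X=\pm\Omega(I)$ and $\dot I=\pm f-2\alpha I$, where $I=I(\eta)$. The sign is that of $w_n$ for large $n$.*

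*(ii) Wherever $\eta\le0$, we have $\dot X=0$.*

*Proof.* Since $H+2\kappa_n\ge(f^2+w^2)/2$, equation (4) and Gronwall's inequality bound $f_n$ and $w_n$ in both directions of time. The Lipschitz bounds follow.

On a compact interval where $\eta>0$, the inequality $w_n^2\ge2\eta_n$ keeps $w_n$ away from zero. With $X$ as the independent variable,

$$dt/dX=1/w,\qquad d\eta/dX=f-2\alpha w,\qquad w=\pm w_\eta(L_nX).$$

The rapidly oscillating terms converge weakly to their means. Thus $dt/dX=\pm1/\Omega$ and $d\eta/dX=f\mp2\alpha I$, which gives (i).

While $\eta_n\le\delta$, we have $|w_n|\le w_\delta(\theta)$. Crossing one period of the potential then takes at least the time $(2\pi/L_n)\langle1/w_\delta\rangle$. The mean speed over long distances is therefore at most $\langle1/w_\delta\rangle^{-1}$, which tends to zero with $\delta$. This gives (ii). ∎

### The region of chaos

To prove Theorem 1(a), put $L=\lambda$ if $\alpha<1$ and $L=\sqrt\lambda$ if $\alpha\ge1$. Then $(\rho,\kappa_n)$ equals $(1,1/L)$ or $(L,1)$ respectively. It suffices to show that $\liminf hL/\log L>0$ along any sequence with $L\to\infty$ and $0<c_n\to c<c_*$. Below, $n$ is large and is usually omitted.

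Take $f_*$ from Lemma 1(ii), and write $g_*=g(f_*)$, $T_*=T(f_*)$. Fix $m>0$ such that

$$f_*>f_c+4m,\qquad g_*<f_c-4m,\qquad\text{and } f_*<1-4m \text{ if } \alpha<1 .$$

The numbers $f_1<f_2$ will be chosen within $m/2$ of $f_*$.

Surround the $j$-th crest by the interval $S_j=[2\pi j-\pi/2,\,2\pi j+\pi/2]$. The spring force at this crest is

$$\varphi_j(t)=(pt+2\alpha p-2\pi j)/L .$$

It increases at the rate $c_n$ and serves as a clock. In $S_j$ we have $f=\varphi_j+O(1/L)$. We use three facts.

*Exits.* While $|\varphi_j|\le\rho-m$, a particle at rest at an end of $S_j$ accelerates outward. Hence the first exit from the interior of $S_j$ is transversal. Its time and side depend continuously on the initial data.

*Short passages.* Suppose that $f+\rho\sin\theta$ keeps one sign and has modulus at least $m$ while $\theta$ stays in an interval of length at most $\pi$. Then the stay lasts a time $O(L^{-1/2})$. Indeed, for a stay of duration $2\tau$, integrating $|\ddot X+2\alpha\dot X|\ge m$ twice gives $m\tau^2\le2\pi(1+\alpha\tau)/L$.

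*Corrected energy.* Put $z=|\sin(\theta/2)|$ and $Q(\theta)=\int_0^\theta(z-2/\pi)\,d\theta$. The function $Q$ is periodic and vanishes at the crests, so $|Q|\le Cz$. Define

$$\tilde\eta=\eta+4\alpha\sqrt{\kappa_n}\,Q/L .$$

For $w>0$ we have $|w-2\sqrt{\kappa_n}z|\le\sqrt{2|\eta|}$. Together with (4), this gives the first inequality below. Minimizing over $z$ gives the second:

$$\Big|\frac{d\tilde\eta}{dX}-(f-f_c)\Big|\le2\alpha\sqrt{2|\eta|}+o(1),\qquad w^2\ge2\tilde\eta-CL^{-2}.\tag{9}$$

A *launching arc at $j$* is a continuous family of solutions, indexed by $s\in[0,1]$, with two properties.

- Each solution lies inside $S_j$ from the moment $\varphi_j=f_c$ until it leaves through the right end.
- At the exit $\varphi_j=F(s)\in[f_1,f_2]$, with $F(0)=f_1$ and $F(1)=f_2$.

For such a solution we measure time from the exit, and $X$ from the $j$-th crest.

**Lemma 3.** *As $n\to\infty$, the solutions of launching arcs follow their flights. That is, on $[0,T(F)]$ the functions $f,\eta,X$ differ uniformly by $o(1)$ from those of the flight launched with force $F$. For each fixed $\delta>0$ and large $n$, we have $w>0$ on $[0,T(F)-\delta]$.*

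*Proof.* By compactness it suffices to consider a sequence of solutions with convergent $F$. Since $c_n$ is bounded, they lie in $S_j$ with $f\ge f_c+3m$ on a fixed interval $[-\delta_0,0]$. By the mean value theorem, $w$ is small somewhere in this interval, so Lemma 2 applies. The limit $X$ is constant there, and hence $\eta(0)\le0$.

The force $f+\rho\sin\theta$ exceeds $m$ on the right half of $S_j$. So the last passage through the crest occurs at a time $t_n\to0$. At that moment $w\ge0$ and $\tilde\eta=\eta\ge0$. Thus $\eta(0)=0$ in the limit.

By the Lipschitz bounds and (9), there is a fixed $\delta_1>0$ such that $d\tilde\eta/dX\ge m$ on $(t_n,\delta_1]$ as long as $w>0$. For $0<X\le\pi/L$ the velocity is positive because the force is, and this distance is covered in time $o(1)$. Beyond it, (9) gives

$$w^2\ge2mX-CL^{-2}\ge mX,$$

so $w$ cannot vanish before $\delta_1$. In the limit, $X\ge mt^2/4$ and $\eta\ge mX$ on $[0,\delta_1]$. The limit therefore leaves $\eta=0$ at once in the forward direction. By Lemma 2(i) it is the flight. ∎

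**Lemma 4.** *Let $f_1<f_2$ be sufficiently close to $f_*$, with $D(f_1)<D(f_2)$. Let $J$ be a compact subinterval of $(D(f_1),D(f_2))$. For large $n$, every launching arc at $j$ contains a launching arc at each $j'$ with $d=2\pi(j'-j)/L\in J$.*

*Proof.* By Lemmas 2 and 3, we can fix $\delta>0$ so that all solutions of the arc satisfy

$$|f-g_*|\le m,\qquad d\tilde\eta/dX\le-m\ \text{ where } w>0,\qquad\text{for } |t-T_*|\le2\delta .\tag{10}$$

This uses (9), and holds once $f_1,f_2$ are close to $f_*$ and $n$ is large.

Next choose $t_1\in(T_*-\delta,T_*)$ close to $T_*$, and then bring $f_1,f_2$ closer to $f_*$. We can arrange that $t_1<T(F)<T_*+\delta/2$ for all $F\in[f_1,f_2]$. We can also arrange that $d-X(t_1)$ lies between a positive constant and $m\delta^2/16$. By Lemma 3, $w>0$ on $[0,t_1]$.

Let $G$ be the set of $s$ whose solutions satisfy both of the following conditions.

1. The solution reaches the left end of $S_{j'}$ before the time $T_*+\delta$, with $w>0$ from the launch up to and including the arrival.
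2. It then leaves $S_{j'}$ through the right end while $\varphi_{j'}<f_2$.

At the arrival, $\varphi_{j'}$ is within $m+o(1)$ of $g_*$, and so is less than $f_c$. From then until $\varphi_{j'}=f_2$, exits are transversal. Hence $G$ is open.

We now estimate the approach to $S_{j'}$ for $s\in G$. Define $\theta_*\in S_{j'}$ by

$$\rho\sin\theta_*=-\max(g_*+2m,0).$$

For $\alpha<1$ this is the crest itself, and for $\alpha\ge1$ it is within $O(1/L)$ of the crest. By (10), the force is at most $-m$ between the left end of $S_{j'}$ and $\theta_*$. The solution leaves this part in time $o(1)$. If $w$ vanished before $\theta_*$, it would turn negative, and the exit would be to the left. So the solution reaches $\theta_*$ monotonically.

At $\theta_*$ we have $z=O(1/L)$, and hence $\tilde\eta\ge-CL^{-2}$. Integrate (10) backward and use (9). From the time $t_1$ until the arrival at $S_{j'}$, this gives

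$$\tilde\eta\ge m(d-X)-CL^{-2},\qquad w^2\ge m(d-X)\ge m\pi/(2L).\tag{11}$$

In particular, the arrival occurs before $t_1+\delta/2$. These bounds pass to limits in $s$, so condition 1 holds on the closure of $G$.

The flight launched with $f_2$ passes $X=d$ at positive speed. Hence $1\in G$, and this solution leaves $S_{j'}$ with $\varphi_{j'}<f_1$. For $s=0$, at the time $T(f_1)$ we have $X=D(f_1)+o(1)$ and $\tilde\eta=o(1)$. This is incompatible with (11), so $0\notin G$.

Let $(s_0,1]$ be the component of $G$ containing $1$. The solution $s_0$ satisfies condition 1. It cannot leave to the right while $\varphi_{j'}<f_2$, since $s_0\notin G$. It cannot leave to the left while $\varphi_{j'}\le f_2$, since its neighbours in $G$ would do the same. Therefore the exit value of $\varphi_{j'}$ tends to $f_2$ as $s\downarrow s_0$, and the solution $s_0$ leaves to the right at exactly this value. The piece from $s_0$ to the first $s$ with exit value $f_1$ is, after reparametrization, a launching arc at $j'$. ∎

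*Proof of Theorem 1(a).* At the moment $\varphi_0=f_c$, consider the initial data $w=0$, $\theta\in S_0$. Points near either end leave through that end almost immediately. The last paragraph of the proof of Lemma 4 then gives a launching arc at $0$.

Choose $J$ of positive length less than $f_1-f_c$. There are constants $\beta,B>0$ such that Lemma 4 offers at least $\beta L$ choices of $j'$, all with $j'-j\le BL$. Applying it $r$ times gives at least $(\beta L)^r$ itineraries, each realized by a solution from the first arc.

Let $\tau_j$ be the moment when $\varphi_j=f_1$. These moments are spaced by the forcing period. Suppose two itineraries first differ by choosing $j'<j''$. At the moment $\tau_{j'}$,

$$\varphi_{j''}=f_1-2\pi(j''-j')/L\in[f_c,f_1].$$

So one solution lies in $S_{j'}$ and the other in $S_{j''}$, and their values of $u$ differ by at least $\pi$.

We thus have at least $(\beta L)^r$ orbits that start in a fixed compact set and are separated within $rBL$ periods. Stroboscopic maps with different initial phases are conjugate. Therefore

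$$h\ge\frac{\log(\beta L)}{BL}.$$

By Katok's theorem [16], a $C^2$ diffeomorphism of a compact surface with positive entropy has a hyperbolic periodic point with a transversal homoclinic point. Modify $P$ far outside the absorbing ellipse so that it extends to the sphere, with one added repelling point. The theorem then gives the horseshoe in $\mathcal A$. ∎

### The region of regular oscillations

To prove Theorem 1(b), consider a sequence with $\lambda\to\infty$ and $p\ge(1+\varepsilon)p_c$. It suffices to show that the bounded solution is unique for large $n$. Now take $L=p$, so that $c=1$. After passing to a subsequence, one of the following holds:

- $\alpha<1$, $\kappa_n\to0$ and $\rho_n\to\rho<\Lambda$;
- $\alpha\ge1$ and $\kappa_n\to\kappa$, where $c_*\sqrt\kappa<1$.

**Lemma 5.** *Along bounded solutions, $(f_n,\eta_n)$ converges uniformly on $\mathbb R$ to the equilibrium of (5).*

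*Proof for $\alpha<1$.* The bound $|u|+|\dot u|\le C\lambda$ makes $f_n$ and $w_n$ uniformly bounded. It suffices to show that every limit of time translates is the equilibrium $(f,w)=(2\alpha,1)$.

By (3), the functions $w_n$ are uniformly Lipschitz. A limit satisfies $\dot f=1-w$, and by Lemma 2 it satisfies $\dot w=f-2\alpha w$ where $w\ne0$. By (3), we also have $|f|\le\rho$ almost everywhere on $\{w=0\}$.

Let $Z=\{t:\ w=0,\ 0\le f\le\rho\}$, and suppose $t_0\in Z$. While $w$ remains zero, $f$ grows at unit rate, so this lasts at most a time $\rho$. The next excursion from $w=0$ starts with $0\le f<\Lambda$. It is directed forward, and by the property stated after (6) it never ends. So $Z$ has no points after $t_0+\rho$. This holds for every $t_0\in Z$, so $Z$ is bounded.

Put $W=\frac12(f-2\alpha)^2+\frac12(w-1)^2$. Where $w\ne0$, we have $\dot W=-2\alpha(w-1)^2$. Almost everywhere on $\{w=0\}\setminus Z$, we have $\dot W=f-2\alpha\le-2\alpha$. Hence $\dot W\le-2\alpha(w-1)^2$ on a negative half-line. Since $W$ is bounded and $w$ is Lipschitz, $w\to1$ as $t\to-\infty$. In the distant past the limit thus solves the stable linear system and is bounded. It is therefore the equilibrium.

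*Proof for $\alpha\ge1$.* Here no uniform bound is available at the outset. We first derive exact restrictions on any bounded solution of (3). Note that $\dot f=1-w$ makes the long-time mean of $w$ equal to one.

On a maximal interval where $w>0$ and $\eta>0$, put $Y=\sqrt{2\eta}$, $q=w/Y\ge1$ and $\sigma=f-\gamma Y$. From (4),

$$\dot\sigma=1-\gamma q\sigma+2\alpha\gamma qY(q-1)\ge1-\gamma q\sigma .$$

If $\sigma$ were negative, it would decrease at least at unit rate in backward time. The interval would then have a finite left end, with $\eta=0$ and $f<0$. But there (4) prevents $\eta$ from growing. Hence $\sigma\ge0$.

On a maximal interval where $f<0$, we have $\dot H\le-2\alpha w^2$. Since $w$ has mean one and $H$ is bounded, the interval has a finite left end. At that end $f=0$ and $w\ge1$, so $\eta\le0$ by the previous paragraph. Hence $H\le0$ on the interval, which gives $\eta<0$ and $f^2\le4\kappa_n$.

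On a maximal interval where $w<0$ and $\eta>0$, we would therefore have $f\ge0$ and $\dot\eta<0$. Such an interval would extend to $-\infty$ with $\dot f>1$, which is impossible. Altogether,

$$f\ge-2\sqrt{\kappa_n},\qquad\text{and}\qquad \eta>0\ \Longrightarrow\ w>0,\ \ f\ge\gamma\sqrt{2\eta}.\tag{12}$$

Put $K=1+2\alpha\sup_n\sqrt{2+4\kappa_n}$. By (4) and (12),

$$\dot Y\ge1\qquad\text{whenever } f\ge K \text{ and } 0<\eta\le1.\tag{13}$$

We claim that $\eta_n$ is bounded below by a positive constant for large $n$. Otherwise, along a subsequence, $\eta_n\le\delta_n$ at some moment, where $0<\delta_n\to0$. By (13), this inequality persists in backward time as long as $f>K$. It cannot persist forever, because the speed estimate in Lemma 2 would make the mean of $w$ less than one. So we may take that moment to be $t=0$ and assume $f_n(0)\le K$.

Apply Lemma 2. The limit has $\eta(0)\le0$ and inherits (12). If $\eta\le0$ for all negative times, then $\dot f=1$ there, contradicting the lower bound on $f$. So there is a maximal interval with $\eta>0$ that ends at a time $t_+\le0$. On it the limit solves (5), with $f-\gamma I\ge-2\gamma\sqrt\kappa$. This contradicts Lemma 1(iii) and proves the claim.

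Finally, (13) and $\dot f\le1$ now give $f\le K+\sqrt2$ whenever $\eta\le1$. When $\eta>1$ we have $\dot f\le1-\sqrt2<0$, and this cannot hold on a whole negative half-line. So $f\le K+\sqrt2$ at all times, and (12) bounds $\eta$ as well. Every limit of time translates is thus a bounded solution of (5) that stays away from $I_0$. The decreasing energy forces it to be the equilibrium. ∎

*Proof of Theorem 1(b).* Suppose that there are two distinct bounded solutions for infinitely many $n$. Let $\eta_*>0$ be the equilibrium value of $\eta$. By Lemma 5 both velocities are bounded away from zero, so both solutions can be parametrized by $X\in\mathbb R$.

Let $\xi$ and $\psi$ be the differences of $f$ and of $\eta$ at equal $X$. Since $w_1^2-w_2^2=2\psi$,

$$\frac{d\xi}{dX}=-\frac{2\psi}{w_1w_2(w_1+w_2)},\qquad \frac{d\psi}{dX}=\xi-\frac{4\alpha\psi}{w_1+w_2}.$$

The pair $(\xi,\psi)$ is bounded. It is not identically zero, because $f(X)$ determines $t(X)$. Normalize its supremum norm to one, and translate $X$ so that its norm at the origin is at least $1/2$.

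The coefficients are uniformly bounded and converge weakly to their means at $\eta=\eta_*$. A subsequence therefore converges to a nonzero solution, bounded on $\mathbb R$, of

$$\psi''+2\alpha\langle w_{\eta_*}^{-1}\rangle\psi'+\langle w_{\eta_*}^{-3}\rangle\psi=0 .$$

Both coefficients are positive, so no such solution exists. Hence $\mathcal A$ is one point, and it is fixed by $P$. ∎

## 4. Analysis of the dynamics of the system with a controlled frequency

In [1], model (2) is described as qualitatively similar to model (1), with limit cycles and chaotic attractors. However, the wavelength of the force in (2), as a function of $x$, shrinks like $1/t$. This changes the long-time behaviour.

**Theorem 2.** *(a) Every solution of (2) satisfies*

$$\int_0^t\dot x^2\,d\tau\le\frac{p_0^2}{8\alpha k^2}\log t+O(1),\qquad t\to\infty .$$

*(b) If $|Ak|>p_0$, then $x=-p_0/k+O(1/t)$ for a nonempty open set of initial data. If $|Ak|<p_0$, no solution tends to $-p_0/k$.*

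*Proof.* Put $v=p_0+kx$ and $\mu=Ak$. Then

$$\ddot v+2\alpha\dot v+v-p_0=\mu\sin(vt),$$

and $v,\dot v$ are bounded for $t\ge0$.

(a) Define

$$U=\frac{\dot v^2+(v-p_0)^2}{2}+\frac{\mu\cos(vt)+v\dot v+\alpha v^2}{t}.$$

Differentiating and using the equation gives

$$\dot U=-\Big(2\alpha-\frac1t\Big)\dot v^2+\frac{v(p_0-v)}{t}+O(t^{-2}).$$

The function $U$ is bounded for $t\ge1$, and $v(p_0-v)\le p_0^2/4$. It follows first that $\int_1^t\dot v^2\,d\tau=O(\log t)$, and hence that $\int_1^\infty\dot v^2\,d\tau/\tau<\infty$. Integrating the identity again gives

$$2\alpha\int_1^t\dot v^2\,d\tau\le\frac{p_0^2}{4}\log t+O(1).$$

(b) The phase $\theta=vt$ satisfies

$$\ddot\theta+(2\alpha-2/t)\dot\theta+r(t)\theta=t(p_0+\mu\sin\theta),\qquad r=1-2\alpha/t+2/t^2 .$$

Put $\mathcal E=(\dot\theta^2+r\theta^2)/(2t)+\mu\cos\theta-p_0\theta$. For large $t$ we have $r>0$ and

$$\dot{\mathcal E}=-\Big(2\alpha-\frac{3}{2t}\Big)\frac{\dot\theta^2}{t}+\frac{\theta^2}{2}\,\frac{d}{dt}\frac rt\le0 .$$

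If $|\mu|>p_0$, the function $\mu\cos\theta-p_0\theta$ has a strict local minimum. At a sufficiently late time, take data near this minimum with small $\dot\theta$. Then $\mathcal E$ lies below the neighbouring barriers, so $\theta$ stays bounded and $v=O(1/t)$. These data correspond to an open set at $t=0$.

Conversely, averaging (2) over time shows that any limit of $x$ has modulus at most $|A|$. This excludes $-p_0/k$ when $|Ak|<p_0$. ∎

By part (a), the mean kinetic energy tends to zero for all parameters and all initial data. In particular, (2) has no nonconstant periodic solution. Since $\ddot x$ is bounded, in any stroboscopic section $\dot x$ tends to zero along a set of times of density one. The cycles and chaotic attractors shown for this model in [1] have nonzero mean square velocity. They therefore cannot be long-time regimes of equation (2) as written. Part (b) describes a regime that does persist: the feedback drives the frequency $p_0+kx$ to zero and the oscillation stops.

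## 5. Conclusion

The two kinds of control lead to different long-time dynamics.

With a controlled phase, chaos occurs for every damping and every frequency once $|Ak|$ is large enough. At large $|Ak|$, a single curve separates chaos from a globally attracting periodic oscillation, up to a layer of vanishing relative width. The curve is $p=|Ak|/\Lambda(\alpha)$ below critical damping and $p=c_*(\alpha)\sqrt{|Ak|}$ at and above it. Chaos arises when a particle released from one crest of the potential can slow down enough to stop on another.

With a controlled frequency, the energy dissipated up to time $t$ grows at most like $\log t$. Oscillations of finite size can then occupy only a vanishing fraction of the time.

Theorem 1 is asymptotic and gives no numerical value of $\lambda_0$. It establishes chaos in the sense of positive entropy and horseshoes. Which parameters below the boundary also carry a chaotic attractor remains an open question.

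### References

1. Krylosova D A, Seleznev E P, Stankevich N V. Dynamics of non-autonomous oscillator with a controlled phase and frequency of external forcing. Chaos, Solitons & Fractals 2020;134:109716. arXiv:1912.00169.
2. Seleznev E P, Stankevich N V. Complex dynamics of a non-autonomous oscillator with a controlled phase of an external force. Technical Physics Letters 2019;45:57–60.
3. Krylosova D A, Kuznetsov A P, Sedova Yu V, Stankevich N V. Self-oscillating systems with controlled phase of external force. Izvestiya VUZ. Applied Nonlinear Dynamics 2023;31:549–565.
4. Prandtl L. Ein Gedankenmodell zur kinetischen Theorie der festen Körper. ZAMM 1928;8:85–106.
5. Helman J S, Baltensperger W, Hołyst J A. Simple model for dry friction. Phys. Rev. B 1994;49:3831.
6. Gnecco E, Roth R, Baratoff A. Analytical expressions for the kinetic friction in the Prandtl–Tomlinson model. Phys. Rev. B 2012;86:035443.
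7. Iglesias M L, Gonçalves S. Sliding and dry friction: Prandtl–Tomlinson athermal model revisited. arXiv:1708.03414.
8. Gidoni P, DeSimone A. On the genesis of directional friction through bristle-like mediating elements. arXiv:1602.05611.
9. Capiński M J, Llavayol S, Passeggi A. Rotational chaos in the driven pendulum. arXiv:2611.29608.
10. Derjaguin B V, Push V E, Tolstoi D M. A theory of stick-slip sliding of solids. In: Proceedings of the Conference on Lubrication and Wear. London: Institution of Mechanical Engineers; 1957.
11. Elmer F-J. Nonlinear dynamics of dry friction. J. Phys. A 1997;30:6057–6063.
12. Risken H. The Fokker–Planck Equation, 2nd edition. Berlin: Springer; 1989. Chapter 11.
13. Ważewski T. Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires. Ann. Soc. Polon. Math. 1947;20:279–313.
14. Hastings S P, McLeod J B. Chaotic motion of a pendulum with oscillatory forcing. Amer. Math. Monthly 1993;100:563–572.
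15. Gedeon T, Kokubu H, Mischaikow K, Oka H. Chaotic solutions in slowly varying perturbations of Hamiltonian systems with applications to shallow water sloshing. J. Dynam. Differential Equations 2002;14:63–84.
16. Katok A. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. Publ. Math. IHÉS 1980;51:137–173.
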